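\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\bbT}{\mathbb{T}}

\begin{document}
\title[Sharp classification of traveling waves]{Sharp classification of traveling waves\\ on the $\beta$-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the classification, due to Constantin, Lin and Zhu, of the speeds of traveling waves in a zonal band. The speed of a genuine wave is always less than the maximal zonal velocity. It is a generalized inflection value, or it lies below the minimal zonal velocity, or the relative velocity vanishes together with its first and second derivatives along a whole latitude. The third case is impossible for analytic waves, but it does occur in $C^{2,\theta}$ for every $\theta<1$. We also find the best lower bound for the speed in terms of $\beta$, the width of the band and the range of the zonal velocity.
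\end{abstract}
\maketitle

\section{Introduction}

The zonal bands of Jupiter and Saturn carry long-lived wave patterns. The usual model for their horizontal motion is the $\beta$-plane equation, which for the velocity $\vec u=(u,v)$ and a modified pressure $\mathcal P$ reads
\begin{equation}\label{bpe}
\pa_t\vec u+(\vec u\cdot\nabla)\vec u+\beta y\,(-v,u)=-\nabla \mathcal P,\qquad \nabla\cdot\vec u=0,\qquad v|_{y=\pm d}=0
\end{equation}
in the band $D_L=\bbT_L\times[-d,d]$, where $\bbT_L=\mathbb R/L\mathbb Z$. A traveling wave with speed $c$ is a solution $(u,v)(x-ct,y)$. It is \emph{genuine} if $v\not\equiv0$, and a shear flow otherwise. The speed is a \emph{generalized inflection value} if $u=c$ and $\Delta u=\beta$ at some common point. We assume throughout that $\beta>0$.

Constantin, Lin and Zhu \cite[Theorem 1.1]{CLZ} proved that the speed of a genuine $C^2$ wave belongs to one of four classes. It is a generalized inflection value, a critical value of $u$, an extreme value of $u$, or a point of $[c_\beta^+,u_{\min})$, where $c_\beta^+<u_{\min}$ is determined by
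\begin{equation}\label{old}
\frac{\pi}{2}\,\frac{u_{\min}-c_\beta^+}{\sqrt{u_{\max}-c_\beta^+}}=d\sqrt\beta .
\end{equation}
Their example for the second and third classes \cite[Example 3.6]{CLZ} also belongs to the first, since there $\beta-\Delta u$ is a multiple of $u-c$. This raises two questions. Is every speed in the range of $u$ a generalized inflection value? What is the best constant in place of $c_\beta^+$? We answer both.

For $0<m\le M$ put
\begin{equation}\label{T}
T(m,M)=\sqrt m\,\arctan\frac{\sqrt{m(m+M)}}{M}+\sqrt M\,\arctan\frac{m}{\sqrt{M(m+M)}},
\end{equation}
and let $c_*$ be the unique number below $u_{\min}$ with
\[
T(u_{\min}-c_*,\,u_{\max}-c_*)=d\sqrt\beta .
\]
A \emph{latitude} is a circle $\{y=y_0\}$ with $|y_0|\le d$. We call it \emph{flat} if $u-c$, $v$ and all their derivatives of order at most two vanish at each of its points.

\begin{Theorem}\label{main}
Let $(u,v)\in C^2(D_L)$ be a genuine traveling wave of \eqref{bpe} with speed $c$. Then
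\[
c_*<c<u_{\max},
\]
and exactly one of the following holds:
\begin{enumerate}
\item $c$ is a generalized inflection value of $u$;
\item $c<u_{\min}$;
\item $c$ is not a generalized inflection value of $u$, and there is a flat latitude.
\end{enumerate}
If the wave is $C^\infty$ and {\rm(3)} holds, then $u-c$ and $v$ vanish to infinite order on some latitude. In particular, a wave that is real analytic on $D_L$ satisfies {\rm(1)} or {\rm(2)}.
\end{Theorem}

Thus the value $u_{\max}$ never occurs, the value $u_{\min}$ needs no class of its own, and a critical value counts only when it is degenerate along a whole latitude. Moreover $c_*>c_\beta^+$ for every genuine wave, and $(u_{\min}-c_*)/(u_{\min}-c_\beta^+)\to\pi/4$ as $u_{\max}-u_{\min}\to\infty$.

Cases (1) and (2) occur by \cite[Examples 3.5 and 3.6]{CLZ}. The next two theorems show that $c_*$ cannot be improved and that case (3) cannot be dropped.

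\begin{Theorem}\label{speed}
{\rm(i)} A genuine $C^2$ wave with $m=u_{\min}-c>0$ and $M=u_{\max}-c$ satisfies
\[
T(m,M)<d\sqrt\beta\qquad\text{and}\qquad m<\frac{\beta L^2}{2\pi^2}.
\]
{\rm(ii)} If $0<m<M$ and $T(m,M)<d\sqrt\beta$, then there are genuine $C^2$ waves, of suitable periods, for which $(u_{\min}-c,u_{\max}-c)$ is arbitrarily close to $(m,M)$.
\end{Theorem}

\begin{Theorem}\label{example}
Let $\beta,d,L>0$, $c\in\mathbb R$ and $\theta\in(0,1)$. There is a genuine traveling wave $(u,v)\in C^{2,\theta}(D_L)$ with speed $c$ such that
\[
u_{\min}<c<u_{\max}\qquad\text{and}\qquad \beta-\Delta u\ge\beta/2\quad\text{on }D_L.
\]
There is also such a wave with $c=u_{\min}$.
\end{Theorem}

So the first question has a positive answer for analytic waves and a negative answer in the class $C^2$ of \cite{CLZ}. Two points remain open. We do not know whether case (3) occurs for $C^{2,1}$ or $C^\infty$ waves. Also, the optimality of $c_*$ is over all periods, and we have not found the best bound for a prescribed $L$. The second bound in Theorem \ref{speed} (i) is off by at most a factor of two in wide bands, since small Rossby waves have $m\approx\beta/(4\pi^2L^{-2}+\pi^2(2d)^{-2})$.

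For $\beta=0$ the speed is always a generalized inflection value \cite{CLZ}; related rigidity theorems are in \cite{Ka,HN,DN,GXX}. For $\beta>0$, waves with $c<u_{\min}$ were obtained by bifurcation in \cite{LYZ,LWZZ,WZZ}. The bounds $c_\beta^+\le c\le u_{\max}$ and the equation for $v/(u-c)$ used below come from earlier work credited in \cite[Section 1 and Lemma 3.3]{CLZ}.

Our proof of Theorem \ref{main} follows the plan of \cite{CLZ}: first show that $v=0$ on $\{u<c\}$, then continue this into $\{u>c\}$. We carry out the first step with no assumption on $\nabla u$, testing with the angle of the flow, a quantity also used in \cite{HN,GXX}. For the second step we treat a potential with an inverse square singularity of arbitrary size. As in \cite{DN}, a stagnation curve gives an overdetermined problem for the stream function. The function $T$ comes from an extremal eigenvalue problem with a two-valued optimizer, like Krein's problem for strings \cite{Kr}. Theorem \ref{example} adapts the resonant potentials of von Neumann and Wigner \cite{vNW}: a shear flow that oscillates at twice the local Rossby wavenumber can reflect a wave completely before it reaches the critical latitude. The main difficulty is to control all zonal modes at once, which involves small divisors.

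Section 2 collects the governing equations. Section 3 proves Theorem \ref{main}, apart from the bound $c>c_*$. That bound and Theorem \ref{speed} are proved in Section 4, and Theorem \ref{example} in Section 5.

\section{The governing equations}

Let $W=u-c$, and let $\Gamma=v_x-W_y+\beta y$ be the total vorticity. Traveling waves are the solutions of
\begin{equation}\label{vort}
W_x+v_y=0,\qquad W\Gamma_x+v\Gamma_y=0,\qquad v|_{y=\pm d}=0 .
\end{equation}
(The pressure recovered from \eqref{vort} is periodic, as one sees by integrating along a wall.) Since $\Gamma_x=\Delta v$ and $\Gamma_y=\beta-\Delta W$, the second equation is
\begin{equation}\label{veq}
W\Delta v+(\beta-\Delta W)v=0 .
\end{equation}
These equations are invariant under translations in $y$ and under $(y,v)\mapsto(-y,-v)$. With $F=v/W$ we obtain, on $\{W\ne0\}$,
\begin{equation}\label{Feq}
W^2\nabla F=W\nabla v-v\nabla W,\qquad \nabla\cdot(W^2\nabla F)=-\beta WF .
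\end{equation}

As $v$ has zero mean on each latitude, there is a periodic stream function $p\in C^3$ with $(W,v)=(p_y,-p_x)$, and $\Gamma=\beta y-\Delta p$. Consider a level arc of $\Gamma$ along which $\Gamma_y\neq0$. Near this arc (on one side, if it lies on a wall) the functions $(x,\Gamma)$ are $C^1$ coordinates, and by \eqref{vort} $p$ is independent of $x$ in these coordinates. Hence, near the arc,
\begin{equation}\label{G}
p=G(\Gamma),\qquad W=G'(\Gamma)\,\Gamma_y\qquad\text{with } G\in C^1 .
\end{equation}
We write $S^0=\{W=0\}$ and $S^\pm=\{\pm W>0\}$.

\section{Classification of traveling waves}

Theorem \ref{main} rests on the following description of the flow.

\begin{Theorem}\label{structure}
Let $(u,v)\in C^2(D_L)$ be a traveling wave with $\beta-\Delta u\ne0$ on $S^0$. Then $S^0$ and $S^\pm$ are unions of latitudes, and $v=0$ on $S^0\cup S^-$. If $v\not\equiv0$ in a component $\Omega$ of $S^+$, then each latitude in $\overline\Omega\cap S^0$ is flat. If the wave is $C^\infty$, then $W$ and $v$ vanish there to infinite order.
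\end{Theorem}

We need two lemmas.

\begin{Lemma}\label{minus}
If a $C^2$ traveling wave has $v=0$ on $S^0$, then $v=0$ on $S^-$.
\end{Lemma}

\begin{proof}
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\varepsilon=\chi(-W/\varepsilon)$. We test \eqref{Feq} with $\chi_\varepsilon\arctan F$, which vanishes on the walls:
\[
\int\chi_\varepsilon\Big(\frac{W^2|\nabla F|^2}{1+F^2}+\beta|W|F\arctan F\Big)
=-\int\arctan F\,(W\nabla v-v\nabla W)\cdot\nabla\chi_\varepsilon .
\]
The right-hand side is at most
\[
C\,\big|\{0<|W|\le2\varepsilon\}\big|+C\sup_{\{|W|\le2\varepsilon\}}|v|\ \int|\nabla W||\nabla\chi_\varepsilon| .
\]
The last integral equals $-\int\nabla W\cdot\nabla\chi_\varepsilon$, so an integration by parts bounds it uniformly in $\varepsilon$. The supremum tends to zero because $v=0$ on $S^0$. Letting $\varepsilon\to0$ gives $F=0$ on $S^-$.
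\end{proof}

\begin{Lemma}\label{UC}
Let $v\in C^2(\bbT_L\times(0,y_1))$ satisfy $|v|+y|v_y|\le Cy^2$. Let $q\in C^1(0,y_1)$ be nonincreasing with $\inf q>-2$. If
\[
|y^2\Delta v+q(y)v|\le o(1)|v|\qquad\text{as }y\to0,\text{ uniformly in }x,
\]
then $v=0$ for all small $y$.
\end{Lemma}

\begin{proof}
We use the norm of $L^2(dx\,dy/y)$, for which $\Lambda=y\pa_y$ is skew-symmetric.

\smallskip\noindent{\bf Step 1.} \emph{A Carleman estimate.} We have
\[
\mathcal L_\tau:=y^{-\tau-\frac12}(y^2\Delta+q)\,y^{\tau+\frac12}=\mathcal S+2\tau\Lambda,\qquad
\mathcal S=\Lambda^2+y^2\pa_x^2+\tau^2-\tfrac14+q .
\]
As $\inf q>-2$, there are $\tau_0\in(1,\frac32)$ and $\kappa>0$ such that $\tau^2-\frac14+q\ge\kappa\tau^2$ for all $\tau\ge\tau_0$. For $z\in C^2$ with compact support, integration by parts gives
\[
\langle\mathcal Sz,\Lambda z\rangle=\|yz_x\|^2-\tfrac12\langle(\Lambda q)z,z\rangle\ge\|yz_x\|^2 .
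\]
So $R=\|\mathcal L_\tau z\|$ satisfies $R^2\ge\|\mathcal Sz\|^2+4\tau^2\|\Lambda z\|^2+4\tau\|yz_x\|^2$. Consequently
\[
\kappa\tau^2\|z\|^2\le\langle\mathcal Sz,z\rangle+\|\Lambda z\|^2+\|yz_x\|^2\le R\|z\|+R^2/4 .
\]
Hence there is $C_1\ge1$, independent of $\tau\ge\tau_0$, with
\begin{equation}\label{carl}
\tau\|z\|+\|\Lambda z\|\le C_1\|\mathcal L_\tau z\| .
\end{equation}
Cutting off with $\chi(y/\varepsilon)$ extends \eqref{carl} to every $z\in C^2$ that vanishes near $y_1$ and has $z,\Lambda z,\mathcal L_\tau z\in L^2$.

\smallskip\noindent{\bf Step 2.} \emph{Raising the exponent.} Decrease $y_1$ so that the factor $o(1)$ is at most $1/(4C_1)$. Let $\xi(y)$ be a cutoff equal to $1$ for $y\le y_1/2$ and to $0$ near $y_1$, and put $z_\tau=y^{-\tau-1/2}\xi v$. Then
\[
|\mathcal L_\tau z_\tau|\le\frac{|z_\tau|}{4C_1}+y^{-\tau-\frac12}|h|,
\]
where $h$ is bounded, independent of $\tau$ and supported in $\{y\ge y_1/2\}$. By hypothesis $z_\tau,\Lambda z_\tau\in L^2$ for $\tau<\frac32$.

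Let $\sigma=1/(24C_1)$ and $\tau\ge\tau_0$, and suppose that $z_{\tau-\sigma},\Lambda z_{\tau-\sigma}\in L^2$. Put $\rho=(y/(y+\varepsilon))^\sigma$. Then $\rho z_\tau,\Lambda(\rho z_\tau)\in L^2$. Since $|\Lambda\rho|\le\sigma\rho$ and $|\Lambda^2\rho|\le2\sigma\rho$, we have
\[
|[\mathcal L_\tau,\rho]z_\tau|\le6\sigma\big(\tau|\rho z_\tau|+|\Lambda(\rho z_\tau)|\big).
\]
Apply \eqref{carl} to $\rho z_\tau$, absorb the small terms and let $\varepsilon\to0$. This gives
\[
\tau\|z_\tau\|+\|\Lambda z_\tau\|\le2C_1\|y^{-\tau-\frac12}h\|\le C(y_1/2)^{-\tau}.
\]
By induction this holds for all $\tau\ge\tau_0$. Letting $\tau\to\infty$ yields $v=0$ for $y<y_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
{\bf Step 1.} \emph{The sets $S^0$ and $S^\pm$.} By \eqref{veq}, $v=0$ on $S^0$, so $v=0$ on $S^-$ by Lemma \ref{minus}. Then $W_x=-v_y=0$ on the relatively open set $S^-$. Hence $W$ is constant on each latitude that meets $S^-$, and by continuity on each latitude that meets $\overline{S^-}$.

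Now take an interior point of $S^0\setminus\overline{S^-}$. Near it $W\ge0$, and by \eqref{G} a level arc of $\Gamma$ through it lies in $S^0$. On this arc $\nabla W=0$. Also $\nabla v=0$ there, because $|v|=|W\Gamma_x/\Gamma_y|\le CW$ nearby. Thus $\Gamma=\beta y$ on the arc, and so the arc is horizontal. It follows that $S^0$ meets each interior latitude in an open and closed subset.

Suppose that $W$ vanishes at some but not all points of a wall. Then the wall contains an arc $[x_0,x_1]$ on which $\Gamma_y\neq0$ and $W$ vanishes only at $x_0$. By \eqref{vort}, $\Gamma$ is constant on this arc. By \eqref{G}, so is $W/\Gamma_y$, a contradiction. This proves the first assertion.

\smallskip\noindent{\bf Step 2.} \emph{Flatness.} By the invariances of \eqref{vort}, we may assume that the latitude is $\{y=0\}$ and that $\Omega$ lies above it. In $\Omega$ we have $\Delta v+Vv=0$, where $V=(\beta-\Delta W)/W$ is continuous. By Carleman's theorem \cite{Ca}, a solution of such an equation in a connected open set vanishes identically if it vanishes on an open subset. So $v$ does not vanish for all small $y>0$.

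On $\{y=0\}$ we have $v=0$ and $v_y=-W_x=0$, whence $|v|+y|v_y|\le Cy^2$. Therefore Lemma \ref{UC} shows that
\begin{equation}\label{no}
\text{no $q$ as in Lemma \ref{UC} satisfies $y^2V-q(y)\to0$ uniformly as $y\to0$.}
\end{equation}

Let $a_1(x)=W_y(x,0)\ge0$, so that $\Gamma(x,0)=-a_1(x)$. Dividing $W\Gamma_x+v\Gamma_y=0$ by $y$ and letting $y\to0$ gives $a_1a_1'=0$. So $a_1$ is constant. If $a_1>0$, then $y^2V\to0$, contrary to \eqref{no}. Hence $a_1=0$, and $\Gamma=0$ on the latitude.

Let $a_2(x)=W_{yy}(x,0)\ge0$, so that $\Gamma_y(x,0)=\beta-a_2(x)\neq0$. Formula \eqref{G} holds near the whole latitude, so
\[
\lim_{y\to0^+}\frac{p(x,y)-p(x,0)}{\Gamma(x,y)^3}=\frac{a_2(x)}{6(\beta-a_2(x))^3}
\]
is independent of $x$. Thus the continuous function $a_2$ takes finitely many values and is constant. If $a_2>0$, then $y^2V\to2\beta/a_2-2>-2$ uniformly, again contrary to \eqref{no}. So $a_2=0$. The remaining derivatives of order at most two vanish by differentiation in $x$ and by $v_y=-W_x$.

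\smallskip\noindent{\bf Step 3.} \emph{Smooth waves.} Now $W=O(y^3)$. If $v=O(y^j)$ with $j\ge2$, then $\Delta v=O(y^{j-2})$, and \eqref{veq} gives $v=O(y^{j+1})$. So $v$ and $W_x=-v_y$ vanish to infinite order. The same is then true of $W-U$, where $U(y)=W(0,y)$.

Suppose that $U$ vanishes to a finite order $k\ge3$. Then $q=y^2(\beta-U'')/U$ is $y^{2-k}$ times a smooth positive function. So $q$ is positive and decreasing for small $y$, and $y^2V-q\to0$. This contradicts \eqref{no}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $c\ge u_{\max}$. At an interior point of $S^0$ the function $W$ has a maximum, so $\beta-\Delta W>0$ and $v=0$ by \eqref{veq}. On the walls $v=0$ anyway. Lemma \ref{minus} now gives $v\equiv0$. Hence $c<u_{\max}$.

The three cases are mutually exclusive. If (1) and (2) fail, then $S^0\neq\emptyset$ and Theorem \ref{structure} applies. Some component $\Omega$ of $S^+$ has $v\not\equiv0$. As $\Omega\ne D_L$, its closure contains a latitude in $S^0$. This gives (3) and the statement on smooth waves. For an analytic wave it would give $v\equiv0$. The bound $c>c_*$ is proved in Section 4.
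\end{proof}

The following consequence extends \cite[Theorem 5.3]{CLZ} to non-monotone profiles and to all $c\geq u_{\min}$.

\begin{Corollary}
Let $u_0\in C^2([-d,d])$ satisfy $|u_0'|+|u_0''|>0$ and $u_0''\ne\beta$ everywhere. Then every genuine wave sufficiently close to $(u_0,0)$ in $C^2$ has $c<u_{\min}$.
\end{Corollary}

\begin{proof}
Such a wave has $|u_y|+|u_{yy}|>0$ and $\Delta u\neq\beta$ everywhere, which excludes (3) and (1).
\end{proof}

\section{Wave speeds below the range of the zonal velocity}

For $0<m<M$ let
\[
g(z)=\max_{m\le w\le M}\Big(\beta w+\frac{z^2}{w^2}\Big).
\]
By convexity in $w$, the maximum is attained at $w=M$ if $|z|\le z_*=mM\sqrt{\beta/(m+M)}$, and at $w=m$ otherwise. Integrating over the two ranges gives
\begin{equation}\label{ystar}
y_*:=\int_0^\infty\frac{dz}{g(z)}=\frac{T(m,M)}{\sqrt\beta}.
\end{equation}
In particular $T$ is nondecreasing in $m$. Since $T(m,M)=\sqrt M\,T(m/M,1)$, the function $c\mapsto T(u_{\min}-c,u_{\max}-c)$ decreases strictly from $\infty$ to $0$ on $(-\infty,u_{\min})$. So $c_*$ is well defined, and Theorem \ref{speed} (i) implies $c>c_*$.

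From $g(z)<\beta M+z^2/m^2$ for $z\ne0$ we get $T>\frac\pi2m/\sqrt M$. In view of \eqref{old}, this gives $c_*>c_\beta^+$. The ratio $\pi/4$ in the introduction follows from $T\sim2m/\sqrt M$ as $m/M\to0$.

Let $z(y)$ solve $z'=g(z)$, $z(0)=0$. It is odd and exists on $(-y_*,y_*)$, with $z\sim m^2/(y_*-y)$ as $y\to y_*$.

\begin{proof}[Proof of Theorem \ref{speed}]
{\bf Step 1.} \emph{The first bound.} Suppose that $y_*\ge d$. We have $z'\ge\beta W+z^2/W^2$, and $zF^2\to0$ at the walls because $F=O(d-|y|)$. For each $x$, therefore,
\[
\int_{-d}^d(W^2F_y^2-\beta WF^2)\,dy\ge\int_{-d}^d\Big(W^2F_y^2+\frac{z^2F^2}{W^2}-z'F^2\Big)dy=\int_{-d}^d\Big(WF_y+\frac{zF}W\Big)^2dy\ge0 .
\]
By \eqref{Feq}, $\int_{D_L}(W^2|\nabla F|^2-\beta WF^2)=0$. Hence $F_x\equiv0$. Then $0=\int v\,dx=F\int W\,dx$ gives $v\equiv0$, a contradiction.

\smallskip\noindent{\bf Step 2.} \emph{The second bound.} As $W>0$, we may use the Dubreil-Jacotin coordinates $(x,p)$, in which $y=h(x,p)$, $h_p=1/W$, $h_x=v/W$ and $\Gamma=f(p)$. The identity $\Delta p+f(p)=\beta y$ becomes
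\[
-\pa_xv+\tfrac12\pa_p(v^2+W^2)+f(p)=\beta h .
\]
Let $\bar h(p)$ be the mean of $h$ in $x$, and put $\overline W=1/\bar h'$ and $\eta=h-\bar h$. Then $\eta$ has zero mean in $x$, vanishes on the walls, and satisfies $\eta_p=1/W-1/\overline W$. Multiply by $\eta$ and integrate in $dx\,dp$. Using $\int\overline W{}^2\eta_p\,dx=0$, we find
\[
\beta\int\eta^2=\frac12\int v^2\Big(\frac1W+\frac1{\overline W}\Big)+\frac12\int(\overline W{}^2-W^2)\Big(\frac1W-\frac1{\overline W}\Big)>\frac12\int W\eta_x^2 .
\]
By Wirtinger's inequality the last term is at least $2\pi^2mL^{-2}\int\eta^2$. This completes (i).

\smallskip\noindent{\bf Step 3.} \emph{Optimality.} Let $y_*<d$. Put $W_0=M$ where $|z|<z_*$ and $W_0=m$ elsewhere, and let $F_0(y)=\exp(-\int_0^yz/W_0^2)$. Then $F_0$ is Lipschitz, $F_0(\pm y_*)=0$ and $(W_0^2F_0')'=-\beta W_0F_0$. The stretched functions $(W_1,F_1)(y)=(W_0,F_0)(y_*y/d)$ therefore satisfy
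\[
\int_{-d}^d(W_1^2F_1'^2-\beta W_1F_1^2)\,dy<0 .
\]
This inequality persists when $W_1$ is replaced by a smooth $U$ that is close to $W_1$ in $L^1$ and has minimum $m$ and maximum $M$. The integral is then the quadratic form of
\[
A_U=-\pa_y^2-(\beta-U'')/U
\]
at $UF_1$. So the lowest Dirichlet eigenvalue of $A_U$ is negative, say $-\alpha_0^2$, with eigenfunction $\varphi$. The eigenvalues of $A_{\kappa U}$ increase strictly with $\kappa$. Replacing $U$ by $\kappa U$ with $\kappa$ as close to $1$ as we like, we may assume that $0$ is not an eigenvalue.

Extend $U$ smoothly a little beyond $[-d,d]$. Put $P=\int_0^yU$ and define $f$ by $f(P)=\beta y-U'$, so that $f'(P)=(\beta-U'')/U$. Consider
\[
\mathcal F(\alpha,\phi)=\alpha^2\phi_{\xi\xi}+\phi_{yy}+f(P+\phi)-f(P).
\]
This is a smooth map on small $C^{3,1/2}$ functions that are even and $2\pi$-periodic in $\xi$ and vanish on the walls, with values in the even $C^{1,1/2}$ functions. We have $\mathcal F(\alpha,0)=0$. The operator $\mathcal F_\phi(\alpha_0,0)$ is Fredholm of index zero, and its kernel is spanned by $e=\varphi\cos\xi$. Its range is orthogonal to $e$, so it does not contain $\mathcal F_{\alpha\phi}(\alpha_0,0)e=-2\alpha_0e$. Under these conditions the Crandall--Rabinowitz theorem \cite{CR} gives zeros $(\alpha,\phi)=(\alpha_0+o(1),te+o(t))$ as $t\to0$. Then $p=P(y)+\phi(\alpha x,y)$ defines genuine waves with $W\to U$ uniformly.
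\end{proof}

\section{Waves with a flat latitude}

We first take $\beta=1$ and work in a strip $0<y\le H$, with the flat latitude at $y=0$.

\subsection{A resonant shear flow}
Let $\delta=(1-\theta)/(1+\theta)\in(0,1)$ and $n=1+\delta$. For $s\ge s_0-1$ define
\[
a=s^{\delta-1},\qquad U=s^{-2n}\exp\big(\tfrac23a\sin2s\big),\qquad y=\int_s^\infty U^{1/2}\,ds' .
\]
Then $y\asymp s^{-\delta}$ and $\pa_y=-U^{-1/2}\pa_s$. Let $H=y(s_0)$. We regard $s$ and $U$ as functions of $y$, and primes on them denote $y$-derivatives. All $s$-derivatives of $\log U$ are $O(a)$, and
\begin{equation}\label{b}
b:=\tfrac34(\log U)_s=a\cos2s+O(1/s),\qquad U''=(\log U)_{ss}+\tfrac12(\log U)_s^2 .
\end{equation}
Hence $U''=O(y^{(1-\delta)/\delta})$ and $U'''=O(s^na)=O(y^{-2})$. Using the first bound for increments larger than $y^{(1+\delta)/\delta}$ and the second for smaller ones, we get
\[
U\in C^{2,\theta}([0,H]),\qquad U(0)=U'(0)=U''(0)=0 .
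\]
We fix $s_0$ so large that $U\le1$, $|b|\le1$ and $|U''|\le\frac18$. Put $V=(1-U'')/U$.

Consider the Rayleigh--Kuo equation for real $\phi$ and $\mu$,
\begin{equation}\label{RK}
-\phi''-V\phi+\mu\phi=g\qquad\text{on }(0,H).
\end{equation}
For $F=\phi/U$ it reads $F_{ss}+2bF_s+(1-\mu U)F=-g$. Set
\[
Z_1=U^{3/4}F=U^{-1/4}\phi,\qquad Z_2=U^{3/4}F_s=-U^{1/4}\phi'-\tfrac43bU^{-1/4}\phi .
\]
Then $\zeta=e^{is}(Z_1+iZ_2)$ satisfies
\begin{equation}\label{zeta}
\zeta_s=be^{2is}\bar\zeta+ie^{is}(\mu UZ_1-U^{3/4}g).
\end{equation}
The resonance is detected by the indefinite form
\[
Q=\operatorname{Re}\zeta^2-\tfrac14a\sin(4s)\,|\zeta|^2 .
\]
Below, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are norms on $(0,H)$ in the variable $y$, and $\langle\mu\rangle=1+|\mu|$.

\begin{Lemma}\label{weight}
For each $N\ge0$ there are $C,C_0\ge s_0$, independent of $\mu$, with the following property. If $\phi\in L^2$ solves \eqref{RK} and $s^Ng\in L^2$, then
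\begin{equation}\label{W}
\|s^N\phi\|_\infty\le C\langle\mu\rangle^{N+5}(\|\phi\|_2+\|g\|_2)+C\|s^Ng\|_2 .
\end{equation}
If $g=0$, then also $Q\le0$ for $s\ge s_\mu:=C_0\langle\mu\rangle^{1/(1+3\delta)}$. Finally, \eqref{RK} with $g=0$ has a solution that is not in $L^2$.
\end{Lemma}

\begin{proof}
On a $y$-interval of length a small multiple of $s^{-2}$, the variable $s$ changes by at most $1$ and $|V|\le Cs^4$. Interpolating there between $\phi$ and $\phi''$ gives $|\phi|+|\phi'|\le Cs^3\langle\mu\rangle(\|\phi\|_2+\|g\|_2)$. So
\begin{equation}\label{crude}
|\phi|\le|\zeta|\le Cs^4\langle\mu\rangle(\|\phi\|_2+\|g\|_2).
\end{equation}
As $s_\mu\le C_0\langle\mu\rangle$, this proves \eqref{W} on $\{s\le s_\mu\}$.

By \eqref{b}, $2b\cos2s=a+a\cos4s+O(1/s)$. Therefore \eqref{zeta} gives
\[
Q_s=\big(a+O(s^{-1}+a^2+|\mu|U)\big)|\zeta|^2+O(U^{3/4}|g||\zeta|).
\]
Note that $U\asymp as^{-1-3\delta}$ and $|Q|\le2|\zeta|^2$. If $C_0$ is large, then for $s\ge s_\mu$
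\begin{align}
(s^{2N}Q)_s&\ge\tfrac12as^{2N}|\zeta|^2-Cs^{2N}U^{1/2}g^2,\label{Q1}\\
\big|(s^{2N}|\zeta|^2)_s\big|&\le Cas^{2N}|\zeta|^2+Cs^{2N}U^{1/2}g^2.\label{Q2}
\end{align}
Recall that $U^{1/2}ds=|dy|$. With the constant of \eqref{Q1}, put
\[
\widetilde Q(s)=s^{2N}Q-C\int_s^\infty s'^{\,2N}U^{1/2}g^2\,ds' .
\]
Then $\widetilde Q_s\ge\frac12as^{2N}|\zeta|^2\ge\frac14a\widetilde Q$. If $\widetilde Q$ were positive at some $s\ge s_\mu$, it would grow at least like $\exp(s^\delta/(4\delta))$, contradicting \eqref{crude}. So $\widetilde Q\le0$ on $[s_\mu,\infty)$, and
\[
\frac12\int_{s_\mu}^\infty as^{2N}|\zeta|^2ds\le-\widetilde Q(s_\mu)\le2s_\mu^{2N}|\zeta(s_\mu)|^2+C\|s^Ng\|_2^2 .
\]
Together with \eqref{Q2} and \eqref{crude}, this proves \eqref{W}. The same growth argument shows that the homogeneous solution with $\zeta(s_\mu)=1$ is not in $L^2$.
\end{proof}

\subsection{The spectrum}
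By Lemma \ref{weight}, $y=0$ is in the limit point case. So $A=-\pa_y^2-V$, with domain $\{\phi\in L^2:A\phi\in L^2,\ \phi(H)=0\}$, is self-adjoint \cite[Chapter 9]{Te}. By \eqref{W} with $N=0$, this domain embeds in $L^\infty$. It also embeds in $H^2(\varepsilon,H)$ for every $\varepsilon>0$, and hence compactly in $L^2$. Thus the spectrum $\sigma(A)$ consists of isolated eigenvalues, which are simple. There is a negative one, because $y^2V\to\infty$ as $y\to0$.

The spectrum is unbounded below, so it may resonate with high zonal modes. The next lemma shows that it is sparse.

\begin{Lemma}\label{count}
For $K\geq1$ the operator $A$ has at most $CK^{1/n}$ eigenvalues in $[-K^2,0]$. For almost every $\alpha>0$, $\operatorname{dist}(-\alpha^2k^2,\sigma(A))\to\infty$ as the integer $k\to\infty$.
\end{Lemma}

\begin{proof}
For real $\mu$ let $\varphi_\mu\not\equiv0$ be an $L^2$ solution of \eqref{RK} with $g=0$. Since the spectrum is discrete, the Weyl function $\varphi_\mu'(H)/\varphi_\mu(H)$ is meromorphic and strictly monotone between its poles, which are the points with $-\mu\in\sigma(A)$ \cite[Chapter 9]{Te}. So the argument of $Z_1+iZ_2$, taken modulo $\pi$, has a continuous lift $\vartheta(s,\mu)$, and $\vartheta(s_0,\cdot)$ is strictly monotone. Eigenvalues correspond to $\cos\vartheta(s_0,\mu)=0$. It thus suffices to prove, for large $K$, that
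\begin{equation}\label{rot}
|\vartheta(s_0,K^2)-\vartheta(s_0,0)|\le CK^{1/n}.
\end{equation}

Let $s_1=K^{1/n}$ and $s_2=s_{K^2}\ge s_1$. From \eqref{zeta},
\[
\vartheta_s=-1-b\sin2\vartheta+\mu U\cos^2\vartheta .
\]
Take $\mu\in[0,K^2]$. Then $\vartheta_s\ge-2$, and $\vartheta$ cannot cross a zero of the cosine upwards. So $|\vartheta(s_1,\mu)-\vartheta(s_0,\mu)|\le2s_1+\pi$. On $[s_1,s_2]$ the total variation of $\vartheta+s$ is at most
\[
\int_{s_1}^{s_2}(|b|+K^2U)\,ds\le C(s_2^\delta+K^2s_1^{1-2n})\le CK^{1/n},
\]
because $2\delta/(1+3\delta)<\frac12<\frac1n$. At $s=s_2$ we have $Q\le0$, so $\vartheta+s\notin\pi\mathbb Z$ for all $\mu\in[0,K^2]$. By continuity $|\vartheta(s_2,K^2)-\vartheta(s_2,0)|\le\pi$. These three bounds give \eqref{rot}.

Now fix $R>0$ and a compact interval of positive values of $\alpha$. For large $k$, the set of $\alpha$ in it with $\operatorname{dist}(-\alpha^2k^2,\sigma(A))\le R$ has measure at most $Ck^{1/n-2}$. This is summable because $n>1$, and the Borel--Cantelli lemma applies.
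\end{proof}

Fix $0\le\chi\in C_c^\infty(0,H)$, $\chi\not\equiv0$. Each eigenvalue of $A-\lambda\chi$ is analytic in $\lambda$, with derivative $-\int\chi\varphi^2<0$, where $\varphi$ is the normalized eigenfunction. Following a negative eigenvalue, we find arbitrarily small $\lambda_0$ such that $B=A-\lambda_0\chi$ is invertible and has an eigenvalue $-\alpha^2$ with $\alpha$ as in Lemma \ref{count}.

As $B-A$ is bounded, $\operatorname{dist}(-\alpha^2k^2,\sigma(B))\to\infty$ as well. Replace $\alpha$ by its largest multiple $k\alpha$ with $-k^2\alpha^2\in\sigma(B)$. Then
\begin{equation}\label{gap}
B\varphi=-\alpha^2\varphi\ \text{ for some }\varphi\neq0,\qquad \inf_{k\ge0,\ k\ne1}\operatorname{dist}(-\alpha^2k^2,\sigma(B))>0 .
\end{equation}

\subsection{The nonlinear wave}

\begin{proof}[Proof of Theorem \ref{example}]
{\bf Step 1.} \emph{A family of shear flows.} Let $V_\lambda=V+\lambda\chi$. Let $U_\lambda$ be the solution of the linear equation $U_\lambda''+V_\lambda U_\lambda=1$ that equals $U$ near $y=0$. For $|\lambda|\le\lambda_1$, with $\lambda_1$ small, we have $U_\lambda\asymp U$ and $|U_\lambda''|\le\frac14$. We choose $|\lambda_0|<\lambda_1$. Put $P_\lambda=\int_0^yU_\lambda$ and define $f_\lambda$ by $f_\lambda(P_\lambda)=y-U_\lambda'$ for $s\ge s_0-1$. Then $f_\lambda'(P_\lambda)=V_\lambda$.

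We seek a solution $p=P_\lambda+\phi$ of $\Delta p+f_\lambda(p)=y$ with $\phi(x,H)=0$. Writing $\lambda=\lambda_0+\nu$, the equation becomes
\begin{equation}\label{NL}
(B-\pa_x^2)\phi=\nu\chi\phi+\mathcal N_\lambda(\phi),\qquad \mathcal N_\lambda(\phi)=f_\lambda(P_\lambda+\phi)-f_\lambda(P_\lambda)-V_\lambda\phi .
\end{equation}
Near $y=0$ we have $\pa_p=-U^{-3/2}\pa_s$, and $y-U'$ has bounded $s$-derivatives. Also $U^{-3/2}\le Cs^6$. Hence, if $\ell=\kappa s^{-6}$ with $\kappa$ small, a change of $p$ by at most $2\ell$ changes $s$ by at most $1$, and
\begin{equation}\label{fj}
|f_\lambda^{(j)}(P_\lambda(y)+\ell z)|\le C_j\ell^{-j}\qquad(|z|\le2,\ j\ge0),
\end{equation}
uniformly in $y\in(0,H]$ and $\lambda$.

\smallskip\noindent{\bf Step 2.} \emph{Function spaces.} Take $N=40$ and $r=2(N+5)+1$. On functions that are even and $2\pi/\alpha$-periodic in $x$, define Banach spaces $\mathcal X\subset\mathcal Y$ by
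\[
\|\phi\|_{\mathcal X}=\|\phi\|_{L^2_yH^r_x}+\|s^N\phi\|_{L^\infty_yH^1_x},\qquad
\|g\|_{\mathcal Y}=\|g\|_{L^2_yH^r_x}+\|s^Ng\|_{L^2_yH^1_x}.
\]
Estimate \eqref{W} also holds for $B$, as one sees by moving $\lambda_0\chi\phi$ to the right-hand side. In particular $e=\varphi(y)\cos\alpha x$ belongs to $\mathcal X$. Let $\Pi$ be the $L^2$-orthogonal projection onto $e^\perp$; it is bounded on $\mathcal Y$.

For $g\in\mathcal Y$ write $\Pi g=\sum_{k\ge0}g_k(y)\cos k\alpha x$, and solve $(B+\alpha^2k^2)\phi_k=g_k$, with $\phi_1\perp\varphi$. By \eqref{gap} and \eqref{W},
\[
\|\phi_k\|_2\le C\|g_k\|_2,\qquad \|s^N\phi_k\|_\infty\le C(1+k)^{r-1}\|g_k\|_2+C\|s^Ng_k\|_2 .
\]
Multiply these by $(1+k)^r$ and $1+k$ respectively, and sum the squares. This shows that $\mathcal Gg=\sum\phi_k\cos k\alpha x$ defines a bounded operator $\mathcal G:\mathcal Y\to\mathcal X$, with range orthogonal to $e$.

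For $j\ge1$ we have the Moser inequalities \cite[Chapter 13]{Ta}
\[
\|z_1z_2\|_{H^j}\le C(\|z_1\|_{L^\infty}\|z_2\|_{H^j}+\|z_1\|_{H^j}\|z_2\|_{L^\infty}),\qquad \|\Phi(z)\|_{H^j}\le C\|\Phi\|_{C^j}\|z\|_{H^j},
\]
the second for $\Phi(0)=0$ and $|z|\le1$. We apply them in $x$, for fixed $y$, to $z_i=\phi_i/\ell$. By \eqref{fj}, for $\phi_1,\phi_2$ small in $\mathcal X$ and $j\in\{1,r\}$,
\begin{multline*}
\|\mathcal N_\lambda(\phi_1)-\mathcal N_\lambda(\phi_2)\|_{H^j_x}\le Cs^{12}\Big[(\|\phi_1\|_{L_x^\infty}+\|\phi_2\|_{L_x^\infty})\|\phi_1-\phi_2\|_{H_x^j}\\
+(\|\phi_1\|_{H_x^j}+\|\phi_2\|_{H_x^j})\|\phi_1-\phi_2\|_{L_x^\infty}\Big].
\end{multline*}
Each $L_x^\infty$ norm supplies a factor $s^{-N}$, which absorbs $s^{12}$. Therefore
\begin{equation}\label{quad}
\|\mathcal N_\lambda(\phi_1)-\mathcal N_\lambda(\phi_2)\|_{\mathcal Y}\le C(\|\phi_1\|_{\mathcal X}+\|\phi_2\|_{\mathcal X})\|\phi_1-\phi_2\|_{\mathcal X}.
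\end{equation}
Moreover $\mathcal N_\lambda(\phi)\in\mathcal Y$ is continuous in $\lambda$. Indeed, $\mathcal N_\lambda$ depends on $\lambda$ only where $y$ is bounded away from $0$, and there it is smooth in all variables.

\smallskip\noindent{\bf Step 3.} \emph{Solution of \eqref{NL}.} For $t>0$ put $\phi=te+\omega$. It suffices to solve
\[
\omega=\mathcal G\big(\nu\chi\phi+\mathcal N_\lambda(\phi)\big),\qquad \langle\nu\chi\phi+\mathcal N_\lambda(\phi),e\rangle=0 .
\]
For $|\nu|\le\nu_0$, with $\nu_0$ and $t$ small, \eqref{quad} makes the first equation a contraction on the ball $\|\omega\|_{\mathcal X}\le t$. Its solution is continuous in $\nu$ and satisfies $\|\omega\|_{\mathcal X}\le C(|\nu|t+t^2)$. The left-hand side of the second equation then equals
\[
t\big(\nu\langle\chi e,e\rangle+O(\nu^2+t)\big),\qquad\text{where }\langle\chi e,e\rangle>0 .
\]
Choose $\nu_0$ small and then $t$ small. This expression has opposite signs at $\nu=\pm\nu_0$, so it vanishes in between. We obtain a solution of \eqref{NL} with $\phi(x,H)=0$ and $\|\phi\|_{\mathcal X}\le Ct$. It depends on $x$, since $\langle\phi,e\rangle\neq0$.

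\smallskip\noindent{\bf Step 4.} \emph{Regularity.} Near a point $\mathbf x_0$, with $\ell$ evaluated at that point, the function $z(X)=\phi(\mathbf x_0+\ell X)/\ell$ satisfies $|z|\le Cts^{6-N}$ and
\[
\Delta z+\Big(\ell^2\int_0^1f_\lambda'(P_\lambda+\tau\ell z)\,d\tau\Big)z=0 .
\]
By \eqref{fj} and the bounds $|\pa_y^jU|\le C_jU^{1-j/2}$, the coefficient has uniformly bounded derivatives of each order in $(X,z)$. Elliptic estimates on the unit ball, and up to the Dirichlet boundary $y=H$, give
\[
|\nabla^j\phi|\le Cts^{6j-40}\qquad(0\le j\le4).
\]
So $\phi$ extends by zero across $y=0$ as a $C^4$ function.

For small $t$ the field $(W,v)=(U_\lambda+\phi_y,-\phi_x)$ is thus of class $C^{2,\theta}$. It has $W>0$ for $y>0$, $|\Delta W|\le\frac12$, $v(x,H)=0$ and $v\not\equiv0$. Its total vorticity is $f_\lambda(p)$, so it solves \eqref{veq} with $\beta=1$. The latitude $y=0$ is flat.

\smallskip\noindent{\bf Step 5.} \emph{Extension and scaling.} Choose an integer $j$ so large that $\rho=\alpha L/(2\pi j)$ satisfies $\rho H<2d$. On $H-2d/\rho\le y<0$ put $v=0$ and $W=\pm\varepsilon|y|^3$, with $\varepsilon>0$ so small that $|\Delta W|\le\frac12$ there. The extended field is a $C^{2,\theta}$ solution. The field
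\[
\beta\rho^2\,(W,v)\big(x/\rho,\ H+(y-d)/\rho\big)
\]
is $L$-periodic and solves \eqref{vort} in $D_L$ with the given $\beta$. Adding $c$ to its first component gives a genuine wave with speed $c$ and $|\Delta u|\le\beta/2$. The minus sign yields $u_{\min}<c<u_{\max}$, and the plus sign yields $c=u_{\min}$.
\end{proof}

\end{document}
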